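# Cubature with almost all weights equal, the golden rotation, and the Hardin–Sloane bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hardin and Sloane conjectured that spherical $t$-designs on $S^2$ exist with $t^2/2+o(t^2)$ points. We reach this number of points at the price of $t^{1+o(1)}$ exceptional weights: there are positive cubature formulas, exact in degree $t$, with $(1/2+o(1))t^2$ nodes, all but $t^{1+o(1)}$ of which have the same weight. The conjecture itself, which allows no exceptions, is not proved here.

The main step is to construct periodic planar sets which integrate band-limited functions exactly, and on which gradients can be sampled at nearly the critical density. The sampling problem is reduced to the semistability of a vector bundle on $\mathbb P^1$, and then to a cohomological equation over the golden rotation.

**Table of Contents**

1. Introduction
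2. The golden rotation
3. Periodic sets and vector bundles
4. Subsheaves of a block
5. Proof of Theorem 1.1
6. Open questions

## 1. Introduction

Let $\mathcal P_t$ be the space of real polynomials of degree at most $t$ on $S^2$. A positive cubature formula of degree $t$ is a finitely supported probability measure that agrees with normalized area on $\mathcal P_t$. When all weights coincide, its support is a *spherical $t$-design* [DGS].

A set of $N$ points has $2N$ coordinates, while $\dim\mathcal P_t=(t+1)^2$. Hardin and Sloane [HS] conjectured that designs exist with $N=t^2/2+o(t^2)$. There is extensive numerical support for this, see [Wo].

**Designs and the parameter count.** Bondarenko, Radchenko and Viazovska [BRV] proved that $O(t^2)$ points suffice. Recent preprints give designs with $54t^2$ points [XX], with $(t+1)^2$ points [P1], and with $(\frac4{\pi\sqrt3}+o(1))t^2\approx0.735\,t^2$ points [P2]. Formulas with approximately equal weights are studied in [ZC]. Product Gauss formulas have about $t^2/2$ nodes, but their weights vary with latitude.

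**Theorem 1.1.** *For every $\varepsilon>0$ and all large $t$, there is a positive cubature formula of degree $t$ on $S^2$ with at most $(\frac12+\varepsilon)t^2$ nodes, all but $O(t^{1+\varepsilon})$ of which have exactly the same weight.*

**Remarks.** (i) Such a formula depends on $2N+o(t^2)$ parameters, so $\frac12$ is the constant predicted by counting. No matching lower bound is claimed.

(ii) The theorem falls short of the Hardin–Sloane conjecture. The exceptional nodes lie along the edges of a fixed triangulation, and we do not know how to remove them. $\lozenge$

**The planar problem.** Theorem 1.1 is deduced from the following result.

**Theorem 1.2.** *Let $r<1$ and $\varepsilon>0$. There is a periodic set $X\subset\mathbb R^2$, of density at most $(1+\varepsilon)/8\pi$, with the following properties.*

(i) *The mean of $e^{i\omega\cdot \mathbf x}$ over $X$ vanishes for $0<|\omega|\le r$.*

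(ii) *There are a nonzero polynomial $D$ and Schwartz vector fields $K_{\mathbf y}$, depending periodically on $\mathbf y\in X$, such that*
$$D(\partial)f(\mathbf x)=\sum_{\mathbf y\in X}K_{\mathbf y}(\mathbf x-\mathbf y)\cdot\nabla f(\mathbf y)\qquad\text{for } f=e^{i\omega\cdot \mathbf x},\ |\omega|\le r.$$

The number $1/8\pi$ is half of Landau's density [La] for the unit disc, and each point supplies two samples.

The set $X$ is a union of parallel rows with two different spacings. Rows of one kind slide freely, as in the stacked-slider configurations of [ZST]. Rows of the other kind are locked together, so that one of their Fourier coefficients inside the disc cancels. The two spacings link all frequencies into one orbit of a rotation. We take a rotation of golden type, for which the sampling conditions can be shared out evenly.

**Guide for the reader.** Section 2 shares out the conditions. Its numerical input consists of finitely many explicit evaluations of square roots. Theorem 1.2 is proved in §3, using a degree estimate established in §4. Section 5 passes to the sphere and can be read independently.

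## 2. The golden rotation

Put $h(k)=\sqrt{1-k^2}$, $\rho=(\sqrt5-1)/2$, and
$$d=\tfrac1{5+\rho}\approx0.177998,\quad P=1-d,\quad b=\tfrac{\pi}{4P+2}\approx0.594098,\quad \tau=1-\tfrac{h(P)}b\approx0.04143 .$$
Let $\ell(u)=h(u)+h(P-u)+h(P+u)$. On the circle $\mathbb T=\mathbb R/(1-2d)\mathbb Z$, of length $(3+\rho)d$, define
$$E(v)=\begin{cases}\ell(v)+\ell(d-v)-7b,&0<v<d\quad\text{(a special step)},\\ h(v)+h(P-v)-3b,&d<v<1-2d\quad\text{(an ordinary step)}.\end{cases}$$
This function is concave on each arc and satisfies $E(d-v)=E(v)$. Moreover, $\int E=\pi/2-b(2P+1)=0$.

**Proposition 2.1.** *There is a function $Y$ on $\mathbb T$, continuous except for a jump at $d$, such that*
$$Y(v)-Y(v+d)=E(v),\qquad Y(v)+Y(2d-v)=b,\qquad Y\le0.578 .$$
*For $0<u<d$ one also has*
$$Y(u)\le0.522,\qquad Y(u)\le0.218+h(1-u),\qquad Y(d-u)\le0.234+h(1-u).$$

*Proof.* **Return sums.** Set $\lambda_n=\rho^nd$, $Q_0=1$, $Q_1=3$ and $Q_{n+1}=Q_n+Q_{n-1}$. Then $Q_nd\equiv(-1)^n\lambda_n$ in $\mathbb T$.

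Let $B_n$ be the interval between $(-1)^{n+1}\lambda_{n-1}$ and $(-1)^n\lambda_n$. Under $v\mapsto v+d$, the point $(-1)^{n+1}x$ with $0<x<\lambda_{n-1}$ first returns to $B_n$ after $Q_n$ steps. Write $A_n(x)$ for the sum of $E$ over these steps. A point of $B_n\smallsetminus B_{n+1}$ returns into $B_{n+2}$. The return orbits partition $\mathbb T$, so
$$\int_0^{\lambda_{n-1}}A_n+\int_0^{\lambda_n}A_{n-1}=0.\tag{2.2}$$

The first two steps contribute
$$Z(x)=h(1-x)+h(x)+\sum_{k\in\{d,\,P-d,\,P\}}\bigl(h(k+x)+h(k-x)\bigr)-10b,\qquad Z(0)\approx-0.30390 .$$
For $z=Z-Z(0)$, Taylor's formula gives $z(x)\le h(1-x)-9x^2$. When $x\le\lambda_5$ it also gives $z(x)\ge\sqrt{2x}-1.54x^{3/2}$.

Each remaining step $v$ contributes a constant plus values of $h$. The arguments are $v,\ v-P$ for an ordinary step, and $v-1,\ v-P,\ v-d,\ v,\ v+P-d,\ v+P$ for a special one. At $x=\lambda_n/2$ the remaining steps are permuted by $v\mapsto d-v$, so the set $V_n$ of these arguments satisfies $V_n=-V_n$. Writing $y=x-\lambda_n/2$, we obtain
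$$A_n=z+\mu_n-c_n,\qquad c_n(x)=\sum_{0<k\in V_n}\bigl(2h(k)-h(k+y)-h(k-y)\bigr)\ge0 .$$
Here $\mu_n=Z(0)+\sum_{j=2}^{Q_n-1}E\bigl((-1)^{n+1}\lambda_n/2+jd\bigr)$. Direct evaluation gives
$$\mu_2\approx-0.24296,\quad\mu_3\approx-0.17986,\quad\mu_4\approx-0.15373,\quad\mu_5\approx-0.11514 .$$

**Curvature.** Let $n\ge4$, and measure lengths in units of $\lambda_{n-1}$ and values in units of $s_n=\sqrt{2\lambda_{n-1}}$.

Modulo $d$, the special steps just considered, together with the endpoint $(-1)^n\lambda_n/2$, are $F_n$ consecutive points of the rotation by $\rho^2d$. Here $F_4=3,F_5=5,\dots$ are the Fibonacci numbers. By the three-distance theorem the gaps are $1$ and $1+\rho$, and no two short gaps are adjacent.

For every positive $k\in V_n$, the number $k-1$ is congruent to one of these points. Each special step $v$ contributes $k=1-(d-v)$. Hence the distances $r_1<r_2<\cdots$ from $1$ to the positive elements of $V_n$ satisfy
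$$r_i\ge(1+\rho/2)\,i\ \text{ for all } i,\qquad r_i\le1+\rho/2+(1+\rho)(i-1)\ \text{ for } i<F_n .$$
The second bound yields $c_n\ge\frac14\sum_{i<F_n}r_i^{-3/2}y^2$. Thus $c_4\ge0.216y^2$, and $c_n\ge0.258y^2$ for $n\ge5$.

The function $-h''$ is convex, with primitive $k/h(k)$. Comparing all terms but the first with an integral, we get for $n\ge5$ and $|y|\le1-\rho/2$
$$c_n''\le\sum_\pm\Bigl(0.26\,(1.309\pm y)^{-3/2}+0.382\,(1.963\pm y)^{-1/2}\Bigr)\le0.9+0.64y^2 .$$
Hence $c_n\le0.48y^2$.

**Recursion.** Put $m_n=\mu_n/s_n$. For $n\ge6$, equation (2.2) becomes
$$m_n+\sqrt\rho\,m_{n-1}=-\tfrac23(1+\rho^{3/2})+0.14032\,\gamma+e,$$
for some $\gamma\in[0.258,0.48]$ and $e\in[0,0.0091]$. The right side lies in $[-0.955,-0.914]$.

Since $m_5\approx-0.5052$, we find $m_6\le-0.516$. By induction, $-0.621\le m_n\le-0.425$ for all $n\ge5$. Therefore $A_n=O(s_n)$ and, in the original units,
$$A_4\le0.091,\qquad A_5\le0.085,\qquad A_6\le0.065,\qquad A_n\le0.452\,s_n\quad(n\ge7).$$

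**Definition of $Y$.** Let $R(v)$ be the limit, as $n\to\infty$, of the sum of $E$ along the orbit of $v$ before it enters $B_n$. The limit exists, $R=O(s_n)$ on $B_n$, and $R(v)=E(v)+R(v+d)$. The jumps of $E$ at $0$ and $d$ cancel in $Z$, so $R$ is continuous apart from a jump at $d$.

By the symmetry of $E$, the number $R(v)+R(2d-v)+Z(0)$ is a limit of sums over a bounded number of consecutive returns to $B_{n-1}$. It therefore vanishes. So
$$Y=R+\tfrac12(b+Z(0))\approx R+0.14510$$
satisfies both identities.

**Bounds.** For $t_n=\sup_{B_n}R$ we have $t_n\le\max(t_{n+1},\,\sup A_n+t_{n+2})$. This gives
$$t_8\le0.132,\quad t_7\le0.167,\quad t_6\le0.197,\quad t_5\le0.252,\quad t_4\le0.288 .$$
On $B_n\smallsetminus B_{n+1}$, $n\ge2$, we have $R(v)\le h(1-|v|)+\mu_n+t_{n+2}$. The constant $\mu_n+t_{n+2}$ is at most $0.0725$ for odd $n$ and at most $0.055$ for even $n$. Also $E\ge-0.0333$ on ordinary steps. This proves the last two inequalities of the proposition for $u<\lambda_2$ and $u<\lambda_1$ respectively.

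By symmetry and concavity, a special step contributes at most $0.019$. A run of ordinary steps contributes at most $0.061$, and a run of three at most $0.038$. The two special steps in $A_3$ contribute at most $2E(\lambda_1/2)<0$. Hence $A_3\le0.1$ and $t_3\le0.352$.

Every orbit does one of two things:

- it reaches $B_3$ after at most one special step and one run;
- it reaches $B_4$ after a run, a special step and another run.

So $R\le0.432$, and $Y\le0.578$.

Finally, $R(u)\le t_3$ for $0<u<\lambda_2$, and $R(u)\le0.08+t_4$ for $\lambda_2<u<d-\lambda_3$. For $d-\lambda_3<u<d$ we have $Y(u)\le0.234+h(1-\lambda_3)$. Thus $Y\le0.522$ on $(0,d)$. This also implies the last two inequalities in their remaining ranges. $\square$

**Shares.** Put $\delta(k)=2h(k)/b$. A *chain* is a coset of $P\mathbb Z$ intersected with $(-1,1)$. It has two or three elements.

The three-element chains are $\{u-P,u,u+P\}$ with $0<u<d$, and their negatives. We label their elements $-,0,+$, and put $\eta=h(1-u)/b$. The following functions of $u$ are monotone and concave.

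| $u$ | $0$ | $d/4$ | $d/2$ | $3d/4$ | $d$ |
|---|---|---|---|---|---|
| $\delta_0$ | 3.366 | 3.363 | 3.353 | 3.336 | 3.313 |
| $\delta_+$ | 1.917 | 1.680 | 1.388 | 0.993 | 0 |
| $\delta_-$ | 1.917 | 2.117 | 2.290 | 2.441 | 2.575 |
| $\eta$ | 0 | 0.497 | 0.694 | 0.840 | 0.959 |

**Proposition 2.3.** *There is an even function $\sigma:(-1,1)\to[0,1]$, uniformly continuous between the points $0,\pm d,\pm P$, with the following properties.*

(i) *We have $\sigma(k)+\sigma(k-1)=1$ for $0<k<1$, and $\sum(\delta-2\sigma)=4$ over each chain.*

(ii) *On two-element chains, $\tau/2\le\sigma\le1-\tau/2$.*

(iii) *On three-element chains, $\sigma_+\le\min(\sigma_0,\delta_+/2)$, and one of the following holds:*
$$\mathrm{(I)}\ \ \sigma_0=\sigma_+;\qquad\mathrm{(II)}\ \ 2\sigma_+=\delta_+;\qquad\mathrm{(III)}\ \ \sigma_0=1-\eta\ \text{ and }\ u\le3d/4 .$$

(iv) *We have $\sigma_-\le\min(0.88,\ 0.4+\eta,\ 0.37+\delta_+/2)$, and $\sigma_-\ge0.1$ if $u\le d/4$.*

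(v) *In cases* (I) *and* (III), $2\sigma_+\ge\delta_--2$.

*Proof.* Set $b\sigma=Y$ on $(d,P)$. For $0<u<d$ put
$$\Omega=Y(u+d)+\ell(u)-3b=Y(u)+4b-\ell(d-u),$$
$$b\sigma(u+P)=\min\bigl(\Omega/2,\ h(u+P),\ \Omega-b+h(1-u)\bigr),\qquad b\sigma(u)=\Omega-b\sigma(u+P).$$
Extend $\sigma$ to negative arguments by the first identity in (i).

Evenness, (i) and (ii) follow from Proposition 2.1. The values lie in $[0,1]$ because $0.237<\Omega<2b$ and $h(u)+h(P-u)<3b$. The three terms of the minimum give the three cases of (iii). In the last case $b-h(1-u)\ge\Omega/2$, which forces $u\le3d/4$.

Since $b\sigma_-=Y(d-u)$, the upper bounds in (iv) are immediate. Also
$$b\sigma_-=b-Y(u)+E(u)\ge b-0.218+E(u)-h(1-u).$$
The right side is concave, and it exceeds $0.06$ at $0$ and at $d/4$. This completes (iv).

In case (I), $2b\sigma_+=\ell(u)-2b-Y(d-u)\ge h(u)+h(P-u)-2b-0.218$. This gives (v), since $h(u)-h(P-u)\ge0.219$.

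In case (III), statement (v) says that $\delta_0+\delta_+\ge2+2(\sigma_0+\sigma_-)$. For $u\le d/4$ use $\sigma_0+\sigma_-\le1.4$. For $d/4\le u\le3d/4$ use $\sigma_0+\sigma_-\le1.88-\eta$ and $\delta_0+\delta_++2\eta\ge6$. $\square$

## 3. Periodic sets and vector bundles

Choose a rational number $p$ close to $P$, with denominator $q$. Then choose large integers $n,L$ with $n/L$ close to $\tau$. Below, $o(1)$ refers to these choices.

Define $\alpha=e^{i\theta}$ by $2p\cos\theta=1$, so that $\theta\approx52.5^\circ$. On the $(x,y)$-plane put $z=e^{ibx/L}$ and $w=z^L$. Choose unimodular numbers $\varphi_z$, indexed by $\mathcal C=\{z:z^L=-1\}$, and let
$$X=\{w=\alpha,\ e^{ipy}=z^n\}\ \cup\ \{w=\alpha^{-1},\ e^{ipy}=-z^n\}\ \cup\ \{w=-1,\ e^{iy}=\varphi_z\}.$$
This set is periodic, of density $b(2p+1)/4\pi^2=1/8\pi+o(1)$.

**Proof of Theorem 1.2(i).** Consider the mean of $z^me^{iky}$ with $|k|<1$. It can be nonzero only for $k=0,\pm p$.

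For $k=0$ we need $m=jL$, and the mean is proportional to $2p\cos j\theta+(-1)^j$. This vanishes for $j=\pm1$, and $2b>1$.

For $k=p$ we need $m+n=jL$, and the mean is proportional to $\sin j\theta$. So $j\ne0$, and the frequency has length at least $\sqrt{b^2(1-n/L)^2+p^2}=1+o(1)$. The case $k=-p$ is conjugate. $\square$

**The bundle.** Let $K=(\frac1{2q}+\frac1q\mathbb Z)\cap(-1,1)$. Chains are now taken modulo $p$, and the elements of a chain are numbered by consecutive integers $j$.

Let $\mathcal E=\bigoplus_{k\in K}\mathcal O(2N_k)$ on the $z$-line, where $N_k=\lfloor L\delta(k)/2\rfloor$. We view its sections as Laurent polynomials $F_k$ with exponents in $[-N_k,N_k]$. For $\varphi\in(\mathbb C^*)^{\mathcal C}$, define $\mathcal E_\varphi\subset\mathcal E$ by two sets of conditions:

- **(a)** for each chain, each $\epsilon=\pm1$ and each $z_0$ with $z_0^L=\alpha^\epsilon$, the sum $\sum_j(\epsilon z_0^n)^jF_j$ has a double zero at $z_0$;
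- **(b)** for each positive $k\in K$ and each $z_0\in\mathcal C$, the sum $F_{k-1}+\varphi_{z_0}F_k$ has a double zero at $z_0$.

The transformation $(TF)_k(z)=e^{2\pi ink/pL}F_k(e^{2\pi i/L}z)$ preserves (a) and permutes the sheaves $\mathcal E_\varphi$.

**Degeneration.** Transport $\sigma$ to $K$ by rescaling the intervals $(0,d)$, $(d,P)$, $(P,1)$ linearly onto $(0,1-p)$, $(1-p,p)$, $(p,1)$. Proposition 2.3 then holds up to $o(1)$.

Number the points of $\mathcal C$ by $l=1,\dots,L$. Take $\varphi_l=\lambda^{l+c}$, substitute $\lambda^{e_k}F_k$ for $F_k$, and let $\lambda\to\infty$. Condition (b) turns into a double zero of $F_k$ if $l+c>e_{k-1}-e_k$, and of $F_{k-1}$ under the opposite inequality. Condition (a) retains the terms with the largest $e_k$ in the chain.

We choose rational $c$ and $e_k$, avoiding ties in (b), so that $F_k$ acquires double zeros on a set $J_k\subset\mathcal C$ of size $\sigma(k)L+O(1)$. To see that this is possible, note that the map $k\mapsto k-1$ permutes the chains cyclically. Two consecutive chains are joined either by one pair $(k,k-1)$, or by the two pairs with $k=u$ and $k=u+p$.

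Take $e$ constant on each chain, with the following exceptions for double links:

- in case (I) there is no exception, since both pairs require the same difference;
- otherwise, in case (II), lower $e_{u+p}$;
- otherwise, in case (III), lower $e_{u-1}$.

The constant $c$ makes the required differences add up to zero around the cycle.

The limit of $\mathcal E_\varphi$ is a direct sum of sheaves, which we call *blocks*. A block consists of a lowered element, or of the other two or three elements of a chain. Three-element blocks occur only in cases (I) and (III). By Proposition 2.3, every block has degree $o(L)$.

The sets $J_k$ are final segments of $\mathcal C$ for $k>0$, and initial segments for $k<0$. In particular, two sets of opposite signs either are disjoint or cover $\mathcal C$.

**Proposition 3.1.** *A subsheaf of a block whose generic fibre is $T$-stable has degree at most $o(L)$, uniformly over the blocks.*

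This is proved in §4.

**Corollary 3.2.** *For generic $\varphi$, every line subbundle of $\mathcal E_\varphi$ has degree at most $o(L)$.*

*Proof.* We use the rigidity of the Harder–Narasimhan filtration. On a dense open set of parameters, $\mathcal E_\varphi=\bigoplus\mathcal O(a_i)$ with fixed $a_1\ge a_2\ge\cdots$. Let $s$ be the first index with $a_s-a_{s+1}\ge3$, or $s=|K|$ if there is none. Put $\mathcal F_\varphi=\bigoplus_{i\le s}\mathcal O(a_i)$. Its slope is at least $a_1-2|K|$.

Suppose two generic parameters $\varphi,\varphi'$ differ only at $z_0$. Then $\mathcal E_\varphi(-2z_0)\subset\mathcal E_{\varphi'}$, and the induced map $\mathcal F_\varphi(-2z_0)\to\mathcal E_{\varphi'}/\mathcal F_{\varphi'}$ vanishes by degrees. Changing one coordinate at a time, we see that the generic fibre $W\subset\mathbb C(z)^K$ of $\mathcal F_\varphi$ is independent of $\varphi$. Hence $W$ is $T$-stable.

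By semicontinuity, $W\cap\mathcal E_\varphi$ has slope at least $a_1-2|K|$ for every $\varphi$. Pass to its flat limit under the degeneration above. The generic fibre of the limit is $T$-stable, because $T$ commutes with the rescaling. Filter the limit by blocks and apply Proposition 3.1. This gives $a_1\le o(L)+2|K|$, and $|K|$ does not depend on $L$. $\square$

**Proof of Theorem 1.2(ii).** The unit torus is Zariski dense, so we may take $\varphi$ both generic and unimodular. Fix a small $\gamma>0$. By Corollary 3.2, conditions (a) and (b) have no nonzero solution with exponents $|m|\le N_k-\gamma L$.

For such polynomials $F_k$, consider
$$f=e^{i(\xi_0x+k_0y)}\sum_kF_k(z)e^{iky}.$$
The equations $\nabla f|_X=0$ form a finite matrix $M(\xi_0,k_0)$ with polynomial entries. Set $\xi_0=0$, divide the equations for $\partial_yf$ by $k_0$, and let $k_0\to\infty$. The limiting system is exactly (a), (b). So some maximal minor $D_0$ of $M$ is a nonzero polynomial.

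Let $(\xi_0,k_0)$ range over a neighbourhood of a fundamental cell of the dual period lattice. For small $\gamma$ and large $q,L$, the frequencies allowed in $f$ include all those of their coset that lie in the disc of radius $r$.

Cramer's rule expresses $D_0$ times each coefficient of $f$ through $\nabla f|_X$, polynomially in $(\xi_0,k_0)$. Choose $D$ so that its symbol is the product of the finitely many relevant translates of $D_0$. Glue these expressions with a smooth partition of unity in frequency. The resulting multipliers are smooth and compactly supported, and their inverse Fourier transforms are the kernels $K_{\mathbf y}$. $\square$

## 4. Subsheaves of a block

We divide degrees by $L$ and work at the limiting values of the parameters. The inequalities below persist up to $o(1)$, and the finitely many nonvanishing statements persist exactly.

Put $\Delta=w+w^{-1}-2\cos\theta$ and $N=w+w^{-1}+2$. For nonzero Laurent polynomials in $w$, write $\operatorname{top}$ and $\operatorname{bot}$ for the extreme exponents, and set
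$$\operatorname{sp}f=\operatorname{top}f-\operatorname{bot}f,\qquad\operatorname{cr}(f,g)=\max(\operatorname{top}f-\operatorname{bot}g,\ \operatorname{top}g-\operatorname{bot}f).$$

**Lemma 4.1.** *Let $\vartheta=\pm\tau$. Suppose that $f,g\ne0$ satisfy $f=\epsilon g$ and $wf'=\epsilon(wg'+\vartheta g)$ at $w=\alpha^\epsilon$, for both $\epsilon=\pm1$. Then:*

(i) *$\operatorname{cr}(f,g)\ge2+m$ whenever $(w+1)^m$ divides both $f$ and $g$;*

(ii) *if $fg$ vanishes at $-1$, then $\operatorname{cr}\ge3$, or one span is at least $3$, or both spans equal $2$;*

(iii) *if one of $f,g$ has a double zero at $-1$, then $\operatorname{cr}\ge3$, or that polynomial has span at least $4$.*

*Proof.* First suppose all exponents lie in an interval of length $2$. Regard $f,g$ as quadratics in $y=\alpha^{-1}(w-\alpha)/(w-\alpha^{-1})$. The points $w=-1,0,\infty$ become $y=1,\alpha,\alpha^{-1}$. With $\kappa=i\vartheta\sin\theta$, the hypotheses say that
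$$g-f=sy^2-\kappa s'y,\qquad g+f=s'+\kappa sy$$
for some $s,s'$. So the four roots of $fg$ solve $sy^2-\kappa(s'\pm s)y\mp s'=0$.

We have $|\kappa|<0.034$. If one root has modulus $1$, then $0.93<|s/s'|<1.08$. The four roots then have arguments within $2.5^\circ$ of the vertices of a square centred at $0$. The angles between $1,\alpha,\alpha^{-1}$ are about $52.5^\circ$ and $105^\circ$. So at most one root, counted with multiplicity, lies among these three points.

This proves (i), after dividing by $(w+1)^m$, and (ii). It also proves (iii), except when $f=N\tilde f$ with $\tilde f,g$ in the span of two consecutive monomials, or the same with $f,g$ exchanged.

In that case $g(\alpha^{\pm1})\neq0$, since otherwise the hypotheses force $g=0$. So $R=\tilde f/g$ is a Möbius function with $R(\alpha)=-R(\alpha^{-1})$ and $wR'/R=\vartheta\mp i\tan(\theta/2)$ at $\alpha^{\pm1}$. The Möbius identity $R'(a)R'(a')(a-a')^2=(R(a)-R(a'))^2$ gives $\tau^2+\tan^2(\theta/2)=\sin^{-2}\theta$. This is false, since the left side is less than $1$. $\square$

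**Proof of Proposition 3.1.** It suffices to treat proper saturated subsheaves. By complex conjugation, we may assume that three-element chains have $u>0$. For these put
$$\beta_\pm=\tfrac{\delta_0+\delta_\pm}2-2,\qquad\nu=\tfrac{\delta_++\delta_-}2+2\tau-1,\qquad\Lambda=\sigma_0+\sigma_++\sigma_-=\beta_-+\tfrac{\delta_+}2 .$$
Then $\nu\le\min(1,\Lambda)$, $\Lambda\le1.601$, and $0.641\le\beta_-\le0.945$. Also $\delta_+/2+\tau\le1$ and $J_+\subset J_0$.

**Lines.** A $T$-stable line is spanned by $(z^{-jn}f_j(w))$ with coprime $f_j$. Multiply by the smallest powers of $w-\alpha^{\pm1}$ that make (a) hold, that is,
$$\sum_j\epsilon^jf_j=\sum_j\epsilon^j(wf_j'-j\tau f_j)=0\quad\text{at }w=\alpha^\epsilon .\tag{4.2}$$
Let $o_j=\min(2,\operatorname{ord}_{-1}f_j)$, so that $\min o_j=0$. The degree of the line is $\mu-C$, where
$$\mu=\min_j\bigl(j\tau+\tfrac{\delta_j}2-\operatorname{top}f_j\bigr)-\max_j\bigl(j\tau-\tfrac{\delta_j}2-\operatorname{bot}f_j\bigr),$$
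and $C$ is the average over $z_0\in\mathcal C$ of $\max\bigl(\{0\}\cup\{2-o_j:z_0\in J_j\}\bigr)$. In particular
$$\mu\le\delta_j-\operatorname{sp}f_j,\qquad\mu\le\tfrac{\delta_i+\delta_j}2+|i-j|\tau-\operatorname{cr}(f_i,f_j).$$
We must prove $\mu\le C$, and may assume $\mu>0$. A single nonzero $f_j$ would be divisible by $\Delta^2$, giving $\mu<0$.

*Two adjacent components of opposite signs.* Let $H=(\delta_i+\delta_j)/2$. Then $2.6\le H\le3.07$ and $\sigma_i+\sigma_j\ge H-2$. Say $o_j=0$, and apply Lemma 4.1.

- If $o_i=0$, then $\mu\le H+\tau-2\le2\min(1,\sigma_i+\sigma_j)=C$.
- If $o_i=1$, then $\mu\le H-2\le\sigma_i+\sigma_j\le C$.
- If $o_i=2$, then $\mu\le H+\tau-3$. This is negative inside a three-element chain. On a two-element chain, Proposition 2.3(ii) gives $\sigma_j\ge H-3+\tau/2$ and $\sigma_j\ge\tau/2$. Hence $C\ge2\sigma_j\ge\mu$.

*Components $0,+$.* If $o_0=2$, then $\mu<0$. Otherwise $\mu\le\beta_++\tau\le\Lambda-\sigma_-\le C$, since $\sigma_-\le0.88$.

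*Components $+,-$.* Here $\Delta$ divides $f_++f_-$, and $w(f_++f_-)'=2\tau f_+$ at $\alpha^{\pm1}$. If $\operatorname{cr}\le1$, then either $f_++f_-=0$, or one component is a monomial, which we normalize to $1$, and the sum is $c\Delta$. Both are impossible; in the second case, note that $w\Delta'$ takes opposite values at $\alpha^{\pm1}$. So $\mu\le\nu-1\le0$.

*Three components.* If $f_\pm$ are not multiples of one monomial, then $\mu\le\nu$. Otherwise take them constant. If $f_0$ has an exponent outside $[-1,1]$, then $\mu\le\beta_++\tau\le\nu$.

In the remaining case (4.2) forces $f_0=c\Delta$. Then all $o_j$ vanish, so $C\ge\min(2,\Lambda)$. Also $\mu\le\min(\delta_0-2,\delta_+)\le\Lambda$: use the first term when $\delta_+\ge1.5$ and the second otherwise.

We may therefore assume $\mu\le\nu\le1$. Note that $o_+\le1$, since $\delta_+<2$. The cases are as follows.

1. Suppose $o_-=2$. Then $\mu\le\delta_--2\le2\sigma_+\le C$, by Proposition 2.3(v). From now on $o_-\le1$.
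2. Suppose $\min(o_0,o_+)=0$, and either $o_0\le1$ or (I) holds. Then $C\ge\min(1,\Lambda)\ge\nu$.
3. Suppose $(o_0,o_+,o_-)=(2,0,0)$ in case (III). Then $C\ge\min(2,2\Lambda-2+2\eta)\ge1$, by concavity and the table.
4. Suppose $(o_0,o_+,o_-)=(2,0,1)$ in case (III). Then $\mu\le\beta_-+\tau$ and $C\ge\min(1,2\sigma_++\sigma_-)$. Moreover $2\sigma_++\sigma_-\ge2\Lambda-2.4+\eta\ge\beta_-+\tau$, again by concavity and the table.
5. Suppose $o_+=1$, $o_0\ge1$, and either $o_0=1$ or (I) holds. Then $o_-=0$, $\mu\le\delta_+-1$ and $C\ge\min(1,\frac12\Lambda+\frac32\sigma_-)$. This suffices when $\delta_+\le1.76+2\sigma_-$, which holds by the table and Proposition 2.3(iv).
6. Suppose $(o_0,o_+,o_-)=(2,1,0)$ in case (III). Then $\mu\le\beta_++\tau$ and $C\ge\min(1,\Lambda-1+\eta+\sigma_-)$. This suffices because $\eta+\sigma_-\ge0.1>2\tau$.

**Planes.** A $T$-stable plane in a three-element block is the kernel of $F\mapsto\sum z^{jn}g_j(w)F_j$, with coprime $g_j$. We show that the image of the block has nonnegative degree.

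Multiply the $g_j$ by the smallest powers of $w-\alpha^{\pm1}$ for which
$$g_\pm=\epsilon g_0,\qquad wg_\pm'=\epsilon(wg_0'\mp\tau g_0)\quad\text{at }w=\alpha^\epsilon .\tag{4.3}$$
Define $o_j$ as before. The image has degree $G-C'$, where
$$G+4=\max_j\bigl(j\tau+\tfrac{\delta_j}2+\operatorname{top}g_j\bigr)-\min_j\bigl(j\tau-\tfrac{\delta_j}2+\operatorname{bot}g_j\bigr),$$
and $C'$ is the average over $z_0\in\mathcal C$ of $\min\bigl(\{2\}\cup\{o_j:z_0\notin J_j\}\bigr)$.

If some $g_j$ is zero, all are divisible by $\Delta^2$. For an index $i$ with $o_i=0$ we then have $G\ge\delta_i\ge2\sigma_i\ge C'$. Assume now that all $g_j$ are nonzero. Lemma 4.1 gives the first three of the following bounds.

- **(A)** $G\ge\beta_--\tau\ge\max(0.6,\Lambda-1)$.
- **(B)** If $o_0+o_-\ge1$, then $G\ge\min(\delta_--1,1.31)\ge0.91$. If $o_0+o_-\ge2$, then $G\ge\max(1.6,\Lambda)$.
- **(C)** $G\ge\beta_+-\tau+\min(o_0,o_+)$. If $o_+=2$, then $G\ge\min(\beta_+-\tau+1,\delta_+)$.
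- **(D)** If $u\le0.01$ and $o_+=o_-=m\ge1$, then $G\ge\nu+m-1\ge m-\eta$.

To prove (D), multiply by $w+1$ if necessary, so that $m=2$. By (4.3), either $g_+-g_-$ or $g_+$ is a nonzero multiple of $N\Delta$. So the exponents of $g_\pm$ together range over an interval of length at least $4$. If $G<2$, we may normalize this interval to be $[-2,2]$, and the exponents of $g_0$ then lie in $[-1,1]$.

Write $g_\pm=N(g\pm c\Delta)$. The difference of the derivative conditions in (4.3) gives $g=a(w-w^{-1})+a'\Delta$ and $c=-\tau a$. The value conditions show that $g_0$ is invariant under $w\mapsto w^{-1}$. The sum of the derivative conditions then gives $a'=0$. Thus $\operatorname{top}g_+=2$ and $\operatorname{bot}g_-=-2$, so $G\ge\nu+1$. Finally $\nu\ge1-\eta$, because $h(P)-h(P+u)\le h(1-u)$. This proves (D).

Put $n_+=\max(0,\sigma_++\sigma_--1)$ and $n_0=\max(0,\sigma_0+\sigma_--1)$. Then
$$2n_+\le\max(0,\Lambda-1),\qquad n_0\le0.4,\qquad\sigma_0+n_+=\max(\sigma_0,\Lambda-1),\qquad\sigma_++n_+\le0.81 .$$
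In case (I) we have $n_0=n_+$ and $\sigma_0\le\Lambda/2$. The table lists all possible orders; an asterisk means any value.

| $(o_0,o_+,o_-)$ | bound for $C'$ | why $G\ge C'$ |
|---|---|---|
| $(*,0,0)$ | $2n_+$ | (A) |
| $(*,0,1)$ | $\sigma_++n_+$ | (B) |
| $(*,0,2)$ or $(0,1,2)$ | $\sigma_0+\sigma_+\le\Lambda$ | (B) |
| $(0,1,0)$ | $n_++n_0\le0.49$ | (A) |
| $(0,2,0)$ | $2n_0$ | in (I) by (A); in (III), (C) gives $G\ge0.99$ |
| $\min(o_0,o_+)=1$ | $\sigma_-+n_0\le1.28$ | (C) for $u\le d/2$, and (B) for $u\ge d/2$ |
| $(2,2,0)$ | $2\sigma_-\le\min(1.76,\,0.74+\delta_+)$ | (C) gives $G\ge1.61+\delta_+/2$ |
| $(0,1,1)$ | $\sigma_0+n_+$ | (B), or (D) if $\sigma_0>0.91$ |
| $(0,2,1)$ | $\sigma_0+n_0$ | (B), except in (III) with $u\le d/4$, where (C) gives $G\ge1.47$ |
| $(0,2,2)$ | $2\sigma_0$ | (B), or (D) if $2\sigma_0>\max(1.6,\Lambda)$ |

Where (D) is used we are in case (III) with $\eta<0.2$, so that $u\le0.01$. The proposition is proved. $\square$

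## 5. Proof of Theorem 1.1

We construct a very accurate formula and then correct it by Newton's method, a standard device in this subject, cf. [CW]. Fix a small $\varepsilon>0$. Take $X$ as in Theorem 1.2 with $r=1-\varepsilon$, and let $\varrho$ be its density. Put $S=(1+2\varepsilon)t/r$. A quantity is called *negligible* if it is $O(t^{-M})\|f\|_\infty$ for every $M$.

**Charts.** Triangulate $S^2$ so finely that each closed triangle $U_i$ lies in an area-preserving chart $\chi_i=\exp_{p_i}\circ\,\kappa_i$ with $\|d\kappa_i\|\le1+\varepsilon$. This is possible because the Jacobian of $\exp$ is $1+O(|v|^2)$.

**Lemma 5.1.** *Let $a$ be supported in a fixed compact subset of a chart, with $|\partial^\beta a|\le C_\beta t^{(1-\varepsilon)|\beta|}$. For $f\in\mathcal P_t$ and every $M$, the Fourier transform of $a\cdot(f\circ\chi_i)$ is $O(|\omega|^{-M})\|f\|_\infty$ when $|\omega|\ge rS$.*

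*Proof.* The function $f\circ\exp_{p_i}$ is a polynomial of degree $t$ in $\cos|v|$ and $v\sin|v|/|v|$. So it is bounded on $\mathbb R^2$, with spectrum in the disc of radius $t$.

It therefore suffices to estimate $\int a\,e^{i(\omega'\cdot\kappa_i(\mathbf x)-\omega\cdot\mathbf x)}d\mathbf x$ and its $\omega'$-derivatives for $|\omega'|\le(1+\varepsilon/2)t$. The phase has gradient at least $c|\omega|$, and repeated integration by parts gives the claim. $\square$

**The approximate formula.** Choose cutoffs $0\le a_i\le1$ as in the lemma, supported in $U_i$ and equal to $1$ at distance more than $t^{\varepsilon-1}$ from $\partial U_i$. Put $a_0=1-\sum_{i\ge1} a_i$. Let $\{\psi_i\}$ be a fixed smooth partition of unity subordinate to the charts.

Give the points of $\chi_i(X/S)$ the weights $a_i/\varrho S^2$, and the points of $\chi_i(\mathbb Z^2/S)$ the weights $a_0\psi_i/S^2$. Discard points of weight zero. There are
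$$4\pi\varrho S^2+O(t^{1+\varepsilon})\le\bigl(\tfrac12+O(\varepsilon)\bigr)t^2$$
nodes, and all but $O(t^{1+\varepsilon})$ of them have weight $1/\varrho S^2$. By Poisson summation, Theorem 1.2(i) and Lemma 5.1, this formula computes $\int_{S^2}f$ with negligible error for $f\in\mathcal P_t$.

**Stability.** Let $f\in\mathcal P_t$ have mean zero. Let $m(f)$ be the maximum of $|\nabla f|$ over the nodes of weight at least $ct^{-2}$, where $c>0$ is small and fixed. We claim that
$$\|f\|_\infty\le t^Cm(f)\tag{5.2}$$
for a fixed $C$ and all large $t$.

On the set $\{a_0\ge\frac12\}$, apply the ordinary sampling formula for $\mathbb Z^2$, with a Schwartz kernel. By Lemma 5.1, every derivative of $f$ of fixed positive order is bounded there by $t^Cm(f)$, up to a negligible error. In the same way, Theorem 1.2(ii) bounds $D(\partial/S)\nabla(f\circ\chi_i)$ on $\{a_i\ge\frac13\}$.

Let $\zeta_i$ be a smooth function of $a_i$ that vanishes for $a_i\le\frac13$ and equals $1$ for $a_i\ge\frac12$. Its derivatives are supported in $\{a_0\ge\frac12\}$. So the same bound holds for $D(\partial/S)\bigl(\zeta_i\nabla(f\circ\chi_i)\bigr)$.

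Hörmander's inequality [Hö] states that, for a nonzero polynomial $D$,
$$\|g\|_2\le C_DR^{\deg D}\|D(\partial)g\|_2$$
for smooth $g$ supported in a ball of radius $R\ge1$. After rescaling, it shows that $\|\nabla f\|_{L^2(S^2)}\le t^Cm(f)$, up to a negligible error. Since $\|f\|_\infty\le Ct\|\nabla f\|_2$, the error can be absorbed, and (5.2) follows.

**The correction.** Keep the weights fixed, and regard the formula as a function of its nodes. Its values lie in the dual of the mean-zero part of $\mathcal P_t$.

By (5.2), the differential of this map has a right inverse of norm at most $t^C$. Its second derivatives are at most $t^C$, by Bernstein's inequality. Its value is $O(t^{-M})$ for every $M$. The quantitative inverse function theorem therefore gives an exact zero nearby.

Finally, divide all weights by their sum. Positive weights stay positive and equal weights stay equal. Since $\varepsilon$ was arbitrary, the theorem is proved. $\square$

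## 6. Open questions

The exceptional weights enter only where two copies of $X$ meet.

**Question 6.1.** *Can differently oriented copies of $X$ be joined using equal weights only, while keeping a bound of the form (5.2)?*

Joining them in this way along all edges and at all vertices of the triangulation would prove the Hardin–Sloane conjecture.

**Question 6.2.** *Does Theorem 1.1 hold on $S^m$, $m\ge3$, with $(1+o(1))\dim\mathcal P_t/m$ nodes?*

## References

- [BRV] A. Bondarenko, D. Radchenko, M. Viazovska, *Optimal asymptotic bounds for spherical designs*, Ann. of Math. 178 (2013).
- [CW] X. Chen, R. Womersley, *Existence of solutions to systems of underdetermined equations and spherical designs*, SIAM J. Numer. Anal. 44 (2006).
- [DGS] P. Delsarte, J.-M. Goethals, J. Seidel, *Spherical codes and designs*, Geom. Dedicata 6 (1977).
- [HS] R. Hardin, N. Sloane, *McLaren's improved snub cube and other new spherical designs in three dimensions*, Discrete Comput. Geom. 15 (1996).
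- [Hö] L. Hörmander, *On the theory of general partial differential operators*, Acta Math. 94 (1955).
- [La] H. Landau, *Necessary density conditions for sampling and interpolation of certain entire functions*, Acta Math. 117 (1967).
- [P1] *Spherical $t$-designs on $\mathbb S^2$ with exactly $(t+1)^2$ points*, arXiv:2612.37120.
- [P2] *Spherical $t$-designs on $\mathbb S^2$ for every $N\ge(\frac4{\pi\sqrt3}+o(1))t^2$*, arXiv:2612.32057.
- [Wo] R. Womersley, *Efficient spherical designs with good geometric properties*, arXiv:1709.01624.
- [XX] Zhiqiang Xu, Zili Xu, *Spherical $t$-designs on $\mathbb S^2$ with $54t^2$ points*, arXiv:2609.15016.
- [ZC] Y. Zhou, X. Chen, *Spherical $t_\epsilon$-designs for approximations on the sphere*, Math. Comp. 87 (2018).
- [ZST] G. Zhang, F. Stillinger, S. Torquato, *Ground states of stealthy hyperuniform potentials. II. Stacked-slider phases*, Phys. Rev. E 92 (2015).
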